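\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\allowdisplaybreaks
\spnewtheorem{hypothesis}[theorem]{Hypothesis}{\bfseries}{\itshape}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\mc}{\textnormal{mc}}
\newcommand{\Peel}{\textnormal{\textsc{Peel}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Additive Approximation of Supermodular Contracts on Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Additive Approximation of Supermodular Contracts}
\institute{}

\begin{document}
\maketitle

A principal offers shares of her reward to a team of agents, each of whom may take a hidden costly action. When the agents are the vertices of a graph and the reward counts the edges between working agents, Pashkovich and Skitsko~\cite{PS} gave a randomized additive PTAS for arbitrary costs, with running time $n^{\poly(1/\eps)}$. We give a deterministic algorithm with running time $2^{O(1/\eps^2)}\poly(n)$. The exponent $2$ is optimal, even for equal costs, unless 3SAT with $M$ clauses can be solved in time $2^{M^{1-\Omega(1)}}$.

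We extend both results to a class of $r$-uniform hypergraphs that generalizes the graph model. There the optimal exponent of $1/\eps$ is $\max\{2,\beta\}$, where $\beta^\beta/(\beta-1)^{\beta-1}=r-1$. It equals $2$ up to $r=5$ and then grows like $r/e$. Finally, for general supermodular rewards in $[0,1]$, every constant additive error below $1$ is $\mathcal{NP}$-hard to achieve. This answers a question of Deo-Campo Vuong, Dughmi, Patel and Prasad~\cite{DDPP} in the negative.

\section{Introduction}

In many teams the work of one member makes the work of the others more valuable. Contract theory models this by a supermodular reward function. Such rewards make contracts fragile. When one agent stops working, the marginal contributions of the others drop, and each of them needs a larger share to keep working.

Deo-Campo Vuong et al.~\cite{DDPP} studied this problem for rewards that count the edges of a graph. Assuming $\mathcal P\neq\mathcal{NP}$, they ruled out multiplicative approximations and an additive FPTAS. They also gave an additive PTAS for equal costs, and asked whether one exists for supermodular contracts more generally. Pashkovich and Skitsko~\cite{PS} obtained an additive PTAS for graphs with arbitrary costs. Both schemes are randomized and take time $n^{\poly(1/\eps)}$. We know of no later improvement.

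In this paper we remove the randomness and move $\eps$ out of the exponent of $n$. Our scheme also handles collaborations among $r$ agents, for any fixed $r$. For each $r$ we prove a conditional lower bound with the same exponent of $1/\eps$. We also show that no nontrivial constant additive guarantee is possible for all supermodular rewards.

The main tool is a stability result, Theorem~\ref{thm:repair}. If a set of agents would be profitable with slightly larger marginal contributions, then greedy deletion finds a subset that is almost as profitable with its true marginal contributions. This holds for every hypergraph with edges of bounded size, whether dense or sparse.

\subsection{Related Work}

The multi-agent model goes back to~\cite{BFN}. The version used here is from~\cite{DEFK}, which gives constant-factor approximations for submodular and XOS rewards. Recently, \cite{FSS} classified several subclasses of gross substitutes. Their hardness proof encodes a cut in the payments to certain agents, and one of our gadgets does the same. For agents with several actions, \cite{EFMS} rules out multiplicative approximation for supermodular rewards even with two agents.

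The closest works are~\cite{DDPP,PS}. They use cores and pseudo-cores, respectively, to prove that a structured near optimal set exists. Our deletion rule is essentially the pseudo-core rule of~\cite{PS}. We apply it to the computed solution instead of the optimal one, and our analysis of it is new.

Exhaustive sampling and the recursive linearization of polynomials are due to~\cite{AKK}. Dense constraint satisfaction problems have additive schemes with a $2^{O(1/\eps^2)}$ dependence~\cite{MS,Yar}. These do not apply directly here, because our objective contains inverse degrees. Golowich~\cite{Gol} proved conditional lower bounds with a nearly quadratic dependence on $1/\eps$ in the exponent for Nash equilibria and for free games over large alphabets. Our lower bound for graphs uses the classical embedding of $\ell_2$ into $\ell_1$ by signs of limited independence, see~\cite{LLR}.

\subsection{The Contract Design Setting}

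Let $V$ be a set of $n$ agents, where agent $v$ has cost $c_v\ge0$. The reward is given by a hypergraph on $V$ with nonempty edges and nonnegative weights $w_e$ of total at most $1$. If the agents in $S$ exert effort, the expected reward is
\[
f(S):=\sum_{e\subseteq S}w_e\,.
\]
This function is monotone and supermodular. The marginal contribution of $v\in S$ is its weighted degree $d_S(v):=f(S)-f(S\setminus\{v\})$. The cheapest linear contract that makes $S$ a Nash equilibrium gives each $v\in S$ the share $c_v/d_S(v)$ and gives nothing to the others~\cite{DEFK}. So the total payment and the principal's utility are
\[
P(S):=\sum_{v\in S}\frac{c_v}{d_S(v)}\qquad\text{and}\qquad g(S):=(1-P(S))\,f(S)\,.
\]
Here $0/0=0$, and $g(S)=-\infty$ if $P(S)=\infty$. Let $OPT:=\max_S g(S)\geq g(\varnothing)=0$. All data are rational, and $|\mathcal I|$ denotes the length of the input.

A \emph{graph instance}, as in~\cite{DDPP,PS}, is a simple graph with all weights equal to $1/\binom n2$. We call an instance \emph{$r$-bounded} if all edges have size $r$ and the input includes a probability vector $\mu$ on $V$ such that
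\begin{equation}\label{eq:bounded}
w_e\le r!\prod_{v\in e}\mu_v\qquad\text{for every edge }e\,.
\end{equation}
In other words, a task draws $r$ agents from $\mu$, and if they are distinct and all of them work, it succeeds with a probability that may depend on the group. Multiplying all weights and costs by the same number multiplies $g$ by that number. So any other constant in place of $r!$ gives an equivalent problem. In particular, uniform $\mu$ covers graph instances and all $r$-uniform hypergraphs with weights at most $1/\binom nr$.

The function $\beta^\beta/(\beta-1)^{\beta-1}$ increases from $1$ to $\infty$ on $[1,\infty)$. Let $\beta_r$ be the point at which it equals $r-1$. Then $\beta_5=2$, $\beta_6\approx2.36$ and $\beta_r\sim r/e$. Define
\[
m_r(\eps):=\begin{cases}\eps^{-2}&\text{if }2\le r\le4,\\ \eps^{-2}\ln(1/\eps)&\text{if }r=5,\\ \eps^{-\beta_r}&\text{if }r\ge6.\end{cases}
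\]

\begin{theorem}\label{thm:main}
Fix $r\ge2$. Given an $r$-bounded instance with arbitrary costs and $\eps\in(0,1/3]$, one can deterministically find a set $S$ with $g(S)\ge OPT-\eps$ in time $2^{O(m_r(\eps))}|\mathcal I|^{O(1)}$. For graph instances the time is $2^{O(1/\eps^2)}|\mathcal I|^{O(1)}$.
\end{theorem}

Our lower bound does not use the Exponential Time Hypothesis. It needs only the following weaker assumption; see~\cite{SH} for hypotheses of this kind.

\begin{hypothesis}\label{hyp}
There is no constant $\gamma<1$ such that 3SAT with $M$ clauses can be decided in time $2^{O(M^\gamma)}$.
\end{hypothesis}

\begin{theorem}\label{thm:lower}
Assume Hypothesis~\ref{hyp}. Fix $r\ge2$ and $0<\gamma<\max\{2,\beta_r\}$. No deterministic algorithm achieves additive error $\eps$ on $r$-bounded instances in time $2^{O(\eps^{-\gamma})}|\mathcal I|^{O(1)}$. For $r=2$ this holds even for graph instances with equal costs.
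\end{theorem}

\begin{theorem}\label{thm:general}
For every constant $\eps\in(0,1/2)$ it is $\mathcal{NP}$-hard to distinguish $OPT\ge1-\eps$ from $OPT\le\eps$ for supermodular rewards given by an explicit weighted hypergraph.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the exponent of $1/\eps$. They do not determine lower order factors, such as the logarithm at $r=5$. For $r\ge6$ the tight instances have non-uniform $\mu$. For uniform $\mu$ and $r\ge 6$ we only place the exponent between $\max\{2,\beta_{\lfloor r/2\rfloor}\}$ and $\beta_r$, see Remark~\ref{rem:uniform}.

Throughout, $r$ is fixed, hidden constants may depend on it, and $a_+:=\max\{a,0\}$. In the algorithm we assume that $1/\eps\ge3$ is an integer, and we fix an integer $m$ with $m_r(\eps)\le m\le2m_r(\eps)$. Note that $m\ge\eps^{-2}$.

\section{Overview and Intuition}

This section is informal. Precise statements follow in Section~\ref{sec:formal}.

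\textbf{Optimize First, Repair Later.}
Suppose we have an estimate $\tau_v$ of the degree of every agent into an optimal set. The estimated payment $\sum_{v\in S}c_v/\tau_v$ is linear in $S$. But a single agent whose true degree is far below $\tau_v$ can ruin the contract. The schemes in~\cite{DDPP,PS} prevent this agent by agent, which leads to samples of size $\Omega(\log n)$. We only ask the estimates to be right on average. Afterwards we repeatedly delete the agent with the largest ratio $c_v/d_S(v)^2$, and keep the best set seen.

\textbf{Why Deletion Helps.}
Deleting an agent with degree $d$ and largest ratio $\theta$ saves $\theta d$. In a graph its neighbours lose total degree $d$, which to first order costs at most $\theta d$. In a hypergraph they lose $(r-1)d$, so deletions can cascade.

\textbf{The Origin of $\beta_r$.}
Consider a tree in which each agent shares one edge with its $r-1$ children, and edge weights change by a factor $t$ per level. The total weight of a level grows by the factor $(r-1)t$. With suitable costs, the payments grow only by the factor $1+t$, and yet the damage caused by deleting the root cannot be recovered by further deletions. So edges of weight $\delta$ can control utility $\delta^{1/\beta}$, where $(1+t)^\beta=(r-1)t$. The largest possible $\beta$ is $\beta_r$. A potential argument shows that no hypergraph behaves worse.

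\textbf{Main Challenges.}
\textbf{Challenge 1.} With $m$ samples, small degrees have large relative errors, and payments are inverse degrees.
\textbf{Our approach.} We add three fictitious successes to each count. Then the expected estimated payment is at most the true payment, even for $4$-wise independent samples.

\textbf{Challenge 2.} The optimal running time leaves no room for losses between sampling, optimization and repair.
\textbf{Our approach.} We measure all errors by sums of the form $\sum(\tau-d)^2/\tau$. Sampling makes such a sum $O(1/m)$, it is a convex quadratic function, and it controls the loss in the repair step.

\textbf{Challenge 3.} Blowing up a hard sparse graph on $N$ vertices gives a gap of order $1/N$, while we need $1/\sqrt N$.
\textbf{Our approach.} We add agents whose degrees are signed sums over a cut. The principal profits from the fluctuations of these sums, which reveal the square root of the size of the cut.

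\section{Formal Statements}\label{sec:formal}

We start with the repair step, Algorithm~\ref{alg:peel}. It does not need to know the estimates, and its guarantee does not need~\eqref{eq:bounded}.

\begin{algorithm}[ht]
\caption{$\Peel(S)$}\label{alg:peel}
$\mathcal C\gets\{S\}$\;
\While{$S\neq\varnothing$}{
delete from $S$ an agent $v$ maximizing $c_v/d_S(v)^2$\;
add the new set $S$ to $\mathcal C$\;}
\Return a set in $\mathcal C$ maximizing $g$\;
\end{algorithm}

\begin{theorem}\label{thm:repair}
Suppose that all edges have size at most $r$. Given $S\subseteq V$ and numbers $\tau_v>0$ for $v\in S$, let
\[
P_\tau:=\sum_{v\in S}\frac{c_v}{\tau_v}\qquad\text{and}\qquad\chi^2:=\sum_{v\in S}\frac{(\tau_v-d_S(v))_+^2}{\tau_v}\,.
\]
Then $g(\Peel(S))\ge(1-P_\tau)f(S)-O\big(\eps(1+m\chi^2)\big)$.
\end{theorem}

Now consider an $r$-bounded instance. Take a prime $p$ between $\max\{2n,m\}$ and twice that number. Replace each $\mu_v$ by $(\lfloor p\mu_v/2\rfloor+1)/p$, give the remaining mass to any agent, and multiply all weights and costs by $2^{-r}$. This preserves~\eqref{eq:bounded}. So we may assume that every $\mu_v$ is a positive multiple of $1/p$.

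Define $A:V^r\to[0,1]$ by $A(v_1,\dots,v_r):=w_e/(r!\prod_{v\in e}\mu_v)$ if $e=\{v_1,\dots,v_r\}$ is an edge, and by $0$ otherwise. For $0\le j\le r$ and $\bv\in V^j$ let
\[
F_S(\bv):=\EE_{\bu\sim\mu^{r-j}}\big[A(\bv,\bu)\,\one\{\bu\in S^{r-j}\}\big]\,.
\]
Write $\varnothing$ for the empty tuple. For $v\in S$ and for tuples $\bv$ of length less than $r$,
\begin{equation}\label{eq:F}
f(S)=F_S(\varnothing),\qquad d_S(v)=r\mu_vF_S(v),\qquad F_S(\bv)=\sum_{u\in S}\mu_uF_S(\bv,u)\,.
\end{equation}
A table is a guess for $F_S$. It gives an estimate $\hat g_T$ of the utility and a measure $Q_T$ of how badly the last identity in~\eqref{eq:F} fails.

\begin{definition}\label{def:table}
A \emph{table} is a function $T$ on $\bigcup_{j=0}^rV^j$ that equals $A$ on $V^r$ and takes values in $[3/m,2]$ on shorter tuples. For $x\in[0,1]^V$ let $T_x(\bv):=\sum_{u\in V}\mu_ux_uT(\bv,u)$ and
\begin{align*}
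\hat g_T(x)&:=T(\varnothing)\Big(1-\sum_{v\in V}\frac{c_vx_v}{r\mu_vT(v)}\Big),&
Q_T(x)&:=\sum_{j=0}^{r-1}\EE_{\bv\sim\mu^j}\frac{(T(\bv)-T_x(\bv))^2}{T(\bv)}\,.
\end{align*}
\end{definition}

The function $\hat g_T$ is affine, and $Q_T$ is a convex quadratic. The next three lemmas say that a good table can be guessed, that fractional solutions can be rounded, and that estimated utility can be turned into true utility.

\begin{lemma}\label{lem:tables}
In time $2^{O(m)}|\mathcal I|^{O(1)}$ one can compute a list of tables with the following property. For all $\Lambda\ge0$ and all $S$ with $P(S)\le1$, some table $T$ in the list satisfies
\[
\hat g_T(\one_S)-\Lambda Q_T(\one_S)\ge g(S)-14r\Lambda/m\,.
\]
\end{lemma}

\begin{lemma}\label{lem:round}
Let $H:=\{v:\mu_v>1/m\}$. Given a table $T$, a number $\Lambda\ge0$ and a vector $x\in[0,1]^V$ that is integral on $H$, one can compute in polynomial time a set $S$ with
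\[
\hat g_T(\one_S)-\Lambda Q_T(\one_S)\ge\hat g_T(x)-2\Lambda Q_T(x)-3r\Lambda/m\,.
\]
\end{lemma}

\begin{lemma}\label{lem:sound}
There is an integer $K$, depending only on $r$, such that every table $T$ and every set $S$ satisfy
\[
g(\Peel(S))\ge\hat g_T(\one_S)-K\eps m\,Q_T(\one_S)-K\eps\,.
\]
\end{lemma}

These lemmas yield Theorem~\ref{thm:main}. Set $\Lambda:=K\eps m$. For every table $T$ in the list and every $H'\subseteq H$, solve
\begin{equation}\label{eq:QP}
\begin{aligned}
\max\quad&\hat g_T(x)-2\Lambda Q_T(x)\\
\text{subject to}\quad&x_v=\one\{v\in H'\}&&\text{for all }v\in H,\\
&0\le x_v\le1&&\text{for all }v\in V.
\end{aligned}
\end{equation}
Convex quadratic programs with rational data can be solved exactly in polynomial time~\cite{KTK}. Round each solution by Lemma~\ref{lem:round}, apply $\Peel$, and return the best set found. Since $|H|<m$, this takes time $2^{O(m)}|\mathcal I|^{O(1)}$.

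Some optimal set has payment at most $1$. By Lemma~\ref{lem:tables} with $2\Lambda$, one of the programs~\eqref{eq:QP} has value at least $OPT-28rK\eps$. Rounding loses at most $3rK\eps$, and Lemma~\ref{lem:sound} loses at most $K\eps$. Dividing $\eps$ by a constant completes the proof.

We turn to Theorem~\ref{thm:lower}. Let $\mc(G)$ be the size of a maximum cut of $G$. The quasi-linear PCP theorem~\cite{Din} and the linear size reductions of~\cite{PY} give constants $D$ and $\zeta_0>0$ with the following property. A 3CNF formula with $M$ clauses can be mapped in polynomial time to a loopless multigraph $G=([N],E)$ with $N\le M(\log M)^{O(1)}$ and all degrees in $[1,D]$, such that knowing $\mc(G)$ up to $\pm\zeta_0N$ decides satisfiability. The next two lemmas concern such graphs $G$ as $N\to\infty$.

\begin{lemma}\label{lem:graphred}
There are explicit constants $a_0$ and $a_1>0$ such that from $G$ one can construct, in time $N^{O(\log N)}$, a graph instance with equal costs and
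\[
OPT=a_0+a_1\sqrt{\mc(G)}/N+o(N^{-1/2})\,.
\]
\end{lemma}

\begin{lemma}\label{lem:treered}
Let $1<\gamma'<\beta_r$. From $G$ one can construct in polynomial time an $r$-bounded instance and numbers $a_0$ and $a_1=\Omega(N^{-1/\gamma'})$ such that
\[
OPT=a_0+a_1\mc(G)/N+O(1/N)\,.
\]
\end{lemma}

Suppose that an algorithm as in Theorem~\ref{thm:lower} exists. If $\gamma<2$, run it on the instance from Lemma~\ref{lem:graphred}, with $\eps$ a small constant times $N^{-1/2}$. This determines $\mc(G)$ up to $\pm\zeta_0N$ in time $2^{O(N^{\gamma/2})}$, contradicting Hypothesis~\ref{hyp}. For $r>2$ we first add $n$ agents of cost zero, and split the weight of each edge equally among its extensions by $r-2$ of them. The new weights are $O(n^{-r})$. The optimum is unchanged, because adding agents of cost zero never hurts a set with payment at most $1$.

If $2\le\gamma<\beta_r$, use Lemma~\ref{lem:treered} with $\gamma<\gamma'<\beta_r$, and let $\eps$ be a small constant times $N^{-1/\gamma'}$. The resulting time $2^{O(N^{\gamma/\gamma'})}$ again contradicts Hypothesis~\ref{hyp}. This proves Theorem~\ref{thm:lower}. All remaining proofs are in the appendix.

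\appendix
\section{Appendix: Omitted Proofs}

\subsection{Quadratic Relaxation and Rounding}

\subsubsection{Proof of Lemma~\ref{lem:tables}.}
We first bound an inverse moment. Let $Z$ be a sum of $4$-wise independent variables in $[0,1]$, with mean $\nu>0$. Put $Y:=Z-\nu$ and $b:=\nu+3$. Then $\EE Y^2\le\nu$, $|\EE Y^3|\le\nu$ and $\EE Y^4\le3\nu^2+\nu$. We have $b+Y\ge3$ and
\[
\frac1{b+Y}=\frac1b-\frac Y{b^2}+\frac{Y^2}{b^3}-\frac{Y^3}{b^4}+\frac{Y^4}{b^4(b+Y)}\,.
\]
Therefore
\begin{equation}\label{eq:inverse}
\EE\frac1{3+Z}\le\frac1b+\frac\nu{b^3}+\frac{\nu^2+4\nu/3}{b^4}\le\frac1b+\frac2{b^2}\le\frac1\nu\,.
\end{equation}

Fix a map $\mathbb F_p\to V$ that sends the uniform distribution to $\mu$. For each $0\le j<r$ choose $r-j$ polynomials of degree at most $3$ over $\mathbb F_p$. Evaluating them at $i\in\{1,\dots,m\}$ and applying the map gives a tuple $\bu^{j,i}\in V^{r-j}$. Choose also bits $\omega_{j,i}$, and set
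\[
T(\bv):=\frac1m\Big(3+\sum_{i=1}^m\omega_{j,i}A(\bv,\bu^{j,i})\Big)\qquad\text{for }\bv\in V^j.
\]
The list consists of all $2^{rm}p^{2r(r+1)}$ tables of this form.

Given $S$, let $x:=\one_S$. Choose the polynomials independently and uniformly, and let $\omega_{j,i}:=\one\{\bu^{j,i}\in S^{r-j}\}$. For each $j$ the tuples $\bu^{j,i}$ are $4$-wise independent with distribution $\mu^{r-j}$, and different $j$ are independent. It suffices to prove the claimed inequality in expectation.

Fix $\bv\in V^j$ with $j<r$, and write $T$, $T_x$, $F$ for $T(\bv)$, $T_x(\bv)$, $F_S(\bv)$. Then $\EE T=F+3/m$, and~\eqref{eq:inverse} gives $\EE[1/T]\le\min\{1/F,m/3\}$. Hence
\[
\EE\frac{(T-F)^2}T=\EE T-2F+F^2\,\EE\frac1T\le\frac3m\,.
\]
If $j=r-1$ then $T_x=F$. Otherwise $T_x$ is independent of $T$, and it equals $3\mu(S)/m$ plus the average of $m$ pairwise independent variables in $[0,1]$ with mean $F$. So in both cases
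\[
\EE\frac{(T_x-F)^2}T\le\Big(\frac Fm+\frac9{m^2}\Big)\EE\frac1T\le\frac4m\,.
\]
Thus $\EE[(T-T_x)^2/T]\le14/m$, and $\EE Q_T(x)\le14r/m$.

Finally, \eqref{eq:F} and~\eqref{eq:inverse} give $\EE\sum_{v\in S}c_v/(r\mu_vT(v))\le P(S)\le1$. This sum is independent of $T(\varnothing)$, whose mean is at least $f(S)$. So $\EE\hat g_T(x)\ge g(S)$.\qed

\subsubsection{Proof of Lemma~\ref{lem:round}.}
Let $X\in\{0,1\}^V$ have independent coordinates with $\EE X=x$. Fix a tuple $\bv$ of length less than $r$, and let $q:=(T(\bv)-T_x(\bv))^2/T(\bv)$. Since $x$ is integral on $H$,
\[
\operatorname{Var}T_X(\bv)\le\sum_{u\notin H}\mu_u^2x_uT(\bv,u)^2\le\frac2mT_x(\bv)\,.
\]
Also $T_x(\bv)/T(\bv)\le1+\sqrt{q/T(\bv)}\le1+\sqrt{mq/3}\le3/2+mq/6$. Hence
\[
\EE\frac{(T(\bv)-T_X(\bv))^2}{T(\bv)}=q+\frac{\operatorname{Var}T_X(\bv)}{T(\bv)}\le2q+\frac3m\,.
\]
So $\EE Q_T(X)\le2Q_T(x)+3r/m$, while $\EE\hat g_T(X)=\hat g_T(x)$. The function $\hat g_T-\Lambda Q_T$ is an explicit quadratic polynomial, so the method of conditional expectations finds the desired set.\qed

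\subsubsection{Proof of Lemma~\ref{lem:sound}.}
Let $x:=\one_S$ and $Q:=Q_T(x)$, and let $Q_j$ be the $j$th term of $Q$ in Definition~\ref{def:table}. Let $h_j$ be the norm of $\sqrt T-\sqrt{F_S}$ in $L^2(V^j,\mu^j)$, so $h_r=0$. We claim that $h_j\le\sqrt{Q_j}+h_{j+1}$.

Since $(\sqrt a-\sqrt b)^2\le(a-b)^2/a$, the distance between $\sqrt T$ and $\sqrt{T_x}$ in $L^2(V^j,\mu^j)$ is at most $\sqrt{Q_j}$. By~\eqref{eq:F}, the numbers $\sqrt{T_x(\bv)}$ and $\sqrt{F_S(\bv)}$ are the norms of $\sqrt{T(\bv,\cdot)}$ and $\sqrt{F_S(\bv,\cdot)}$ in $L^2(S,\mu)$. By the reverse triangle inequality, the distance between $\sqrt{T_x}$ and $\sqrt{F_S}$ is at most $h_{j+1}$. This proves the claim, and so $h_j^2\le rQ$ for all $j$.

Let $\tau_v:=r\mu_vT(v)$, so that $\hat g_T(x)=(1-P_\tau)T(\varnothing)$. The inequality $(a-b)_+\le2\sqrt a\,|\sqrt a-\sqrt b|$ gives $\chi^2\le4rh_1^2\le4r^2Q$ and
\[
T(\varnothing)-f(S)\le2\sqrt2\,h_0\le\eps+2h_0^2/\eps\le\eps(1+2rmQ)\,.
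\]
If $P_\tau\le1$, the lemma now follows from Theorem~\ref{thm:repair}. Otherwise $\hat g_T(x)<0\le g(\Peel(S))$.\qed

\subsection{Repairing a Set by Peeling}

In this section we prove Theorem~\ref{thm:repair}. Only edges contained in $S$ are considered. Raising $\tau_v$ to $d_S(v)$ does not change $\chi$ and does not increase $P_\tau$. So we assume that $\delta_v:=\tau_v-d_S(v)\ge0$ for all $v\in S$.

Let $k:=\max\{r-1,3\}$ and $\beta:=\beta_{k+1}$, and define
\[
\alpha:=\frac1\beta,\quad s:=\frac1{\beta-1},\quad q:=\frac\alpha k,\quad\kappa:=\alpha^s(1-\alpha),\quad\sigma:=2\sqrt q-(k+1)q\,.
\]
Note that $\alpha=s/(s+1)$. The equation defining $\beta$ is equivalent to $\kappa k^s=1$. Together with differentiation, this gives for all $z>0$
\begin{equation}\label{eq:calculus}
\max_{\xi\ge0}\,(z\xi^s-q\xi^{s+1})=\kappa q^{-s}z^{s+1},\qquad z^s(1-z)\le\kappa,\qquad\kappa^2q^{-s}=1-\alpha\,.
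\end{equation}
We also have $\sigma>0$, which is equivalent to $\beta>(k+1)^2/(4k)$. Indeed, $\beta>3/2$ for $k=3$ and $\beta=2$ for $k=4$. For $k\ge5$ we have $(k+1)^2/(4k)\le0.36k<k/e<\beta$.

Let $v_1,v_2,\dots$ be the order in which Algorithm~\ref{alg:peel} deletes the agents, and let $b_v$ be the degree of $v$ just before its deletion. For $0\le\theta<\infty$ define
\[
\theta_{v_i}:=\min_{j\le i}\frac{c_{v_j}}{b_{v_j}^2},\qquad S_\theta:=\{v\in S:\theta_v\le\theta\},\qquad\Delta(\theta):=f(S)-f(S_\theta)\,.
\]
Every $S_\theta$ belongs to the collection $\mathcal C$ of Algorithm~\ref{alg:peel}, and $\Delta(\theta)=\sum_{v:\theta_v>\theta}b_v$. The first agent deleted from $S_\theta$ has ratio at most $\theta$, and its ratio is the largest in $S_\theta$. Therefore
\begin{equation}\label{eq:ratio}
c_v\le\theta\,d_{S_\theta}(v)^2\ \text{ if }\theta\ge\theta_v,\qquad\text{and}\qquad c_v\ge\theta\,b_v^2\ \text{ if }\theta\le\theta_v\,.
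\end{equation}
The key step is to average the payment over the threshold $\theta$.

\begin{lemma}\label{lem:potential}
Let $\Theta>0$ and $t_v:=\min\{\theta_v,\Theta\}$. Then
\[
\int_0^\Theta\big(P(S_\theta)-P_\tau\big)\,\mathrm d(\theta^s)+\sigma\Theta^{s+1}\Delta(\Theta)\le\Theta^s\sum_{v\in S}t_v\delta_v\,.
\]
\end{lemma}

\begin{proof}
The \emph{owner} of an edge $e$ is its first deleted agent. Let $t_e:=\max_{v\in e}t_v$, which is attained by the owner. The edges owned by $v$ have total weight $b_v$. Let $L_v$ be the sum of $w_et_e^{s+1}$ over the edges that contain $v$ and are not owned by $v$. An edge has at most $k$ agents besides its owner, so
\begin{equation}\label{eq:flow}
\sum_{v\in S}\big(kb_vt_v^{s+1}-L_v\big)\ge0\,.
\end{equation}
The contribution of $v$ to the integral in the lemma is
\[
n_v:=\int_{t_v}^\Theta\frac{c_v}{d_{S_\theta}(v)}\,\mathrm d(\theta^s)-\Theta^s\frac{c_v}{\tau_v}\,.
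\]
By~\eqref{eq:flow}, it suffices to show for every $v\in S$ that
\begin{equation}\label{eq:agent}
n_v+q\big(kb_vt_v^{s+1}-L_v\big)\le\Theta^st_v\delta_v-\sigma\Theta^{s+1}b_v\one\{\theta_v>\Theta\}\,.
\end{equation}
Fix $v$ and drop the index. Write $d:=d_S(v)$ and $a(\theta):=d-d_{S_\theta}(v)$. Every edge counted in $L$ has $t_e\ge t$. For $t\le\theta<\Theta$, those with $t_e>\theta$ have total weight $a(\theta)$. Hence
\[
L=(d-b)t^{s+1}+\int_t^\Theta a(\theta)\,\mathrm d(\theta^{s+1})\,.
\]

\textbf{Case $\theta_v>\Theta$.} Here $t=\Theta$, and $c\ge\Theta b^2$ by~\eqref{eq:ratio}. Since $d=\tau-\delta$, the left side of~\eqref{eq:agent} is at most
\[
\Theta^{s+1}\big(-b^2/\tau-q\tau+q(k+1)b+q\delta\big)\le\Theta^{s+1}(\delta-\sigma b)\,,
\]
where we used $b^2/\tau+q\tau\ge2\sqrt q\,b$.

\textbf{Case $\theta_v\le\Theta$.} If $c=0$, then $n_v=0$ and $bt=0$ by~\eqref{eq:ratio}, so~\eqref{eq:agent} holds. Otherwise $t>0$. Put $y:=\sqrt{c/t}$ and $z:=y/d$. By~\eqref{eq:ratio}, we have $b\le y\le d-a(\theta)\le d$ for $\theta\ge t$. It follows that
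\[
\frac cd-\frac c\tau\le t\delta,\qquad\frac cd=tyz,\qquad\frac c{d-a(\theta)}-\frac cd\le tz\,a(\theta)\,.
\]
Thus $n_v\le\Theta^st\delta-t^{s+1}yz+tz\int_t^\Theta a(\theta)\,\mathrm d(\theta^s)$. Let $\phi(\xi):=z\xi^s-q\xi^{s+1}$ and substitute $\theta=t\xi$. Using $b\le y$, the left side of~\eqref{eq:agent} is at most $\Theta^st\delta+t^{s+1}B$, where
\[
B:=-yz+\alpha y-q(d-y)+\int_1^{\Theta/t}a(t\xi)\,\phi'(\xi)\,\mathrm d\xi\,.
\]
The function $\phi$ first increases and then decreases, and $0\le a\le d-y$. So the last integral is at most $(d-y)(\max\phi-\phi(1))$, where $\phi(1)=z-q$. By~\eqref{eq:calculus} and $(d-y)z=y(1-z)$,
\[
B\le(d-y)\max\phi-(1-\alpha)y=y\big(\kappa q^{-s}z^s(1-z)-(1-\alpha)\big)\le0\,.
\]
This proves~\eqref{eq:agent}.\qed
\end{proof}

Next we use the term $\sigma\Theta^{s+1}\Delta(\Theta)$ to control the lost reward.

\begin{lemma}\label{lem:lagrange}
For every $\lambda>0$ there is a set $S'\in\mathcal C$ with
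\[
P(S')-P_\tau+\lambda\big(f(S)-f(S')\big)\le\lambda\eta\,,
\]
where $\eta:=C\eps(1+m\chi^2)$ and the constant $C$ depends only on $r$.
\end{lemma}

\begin{proof}
Dividing all costs by $\lambda$ does not change the deletion order, so assume $\lambda=1$. Let
\[
X:=m\chi^2,\qquad\Theta_*:=\eps^{-1/s},\qquad W:=\max\Big\{1,\ \sup_{\theta\le\Theta_*}\theta^{s+1}\Delta(\theta)\Big\}.
\]
Then $W$ is finite, and $\Delta(\theta)\le\min\{1,W\theta^{-s-1}\}$ on $(0,\Theta_*]$. Fix $\Theta\in(0,\Theta_*]$ and use the notation from the proof of Lemma~\ref{lem:potential}. Splitting the integral at $W^{1/(s+1)}$ gives
\begin{equation}\label{eq:lostreward}
\int_0^\Theta\Delta(\theta)\,\mathrm d(\theta^s)\le(1+s)W^\alpha.
\end{equation}
Moreover,
\[
M:=\sum_ew_et_e^2=\int_0^\Theta2\theta\Delta(\theta)\,\mathrm d\theta\le W\Big(1+2\int_1^{\Theta_*}\theta^{-s}\,\mathrm d\theta\Big)=O(W\eps^2m)\,.
\]
The last step is where the three cases of $m_r(\eps)$ arise. We have $s>1$ for $r\le4$ and $s=1$ for $r=5$. For $r\ge6$ we have $s<1$ and $\Theta_*^{1-s}=\eps^{2-\beta}$.

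Let $Y:=\sum_vt_v\delta_v$. Since $t_v\le t_e$ for $v\in e$, the Cauchy--Schwarz inequality gives
\[
Y^2\le\chi^2\sum_vt_v^2\big(d_S(v)+\delta_v\big)\le\chi^2(rM+\Theta Y)\,.
\]
So $Y\le\chi\sqrt{rM}+\chi^2\Theta$. As $\Theta^s\le1/\eps$ and $\Theta^{s+1}\le\eps^{-\beta}\le m$, we get $\Theta^sY=O(\sqrt{XW}+X)$.

Let $\eta_0:=\min_\theta\big(P(S_\theta)-P_\tau+\Delta(\theta)\big)$. We may assume $\eta_0\ge0$, since otherwise we are done. Adding~\eqref{eq:lostreward} to Lemma~\ref{lem:potential} shows that
\[
\eta_0\Theta^s+\sigma\Theta^{s+1}\Delta(\Theta)=O\big(W^\alpha+\sqrt{XW}+X\big)\qquad\text{for all }\Theta\in(0,\Theta_*]\,.
\]
Taking the supremum over $\Theta$ gives $W=O(W^\alpha+\sqrt{XW}+X)$. Since $\alpha<1$, this implies $W=O(1+X)$. Now $\Theta=\Theta_*$ gives $\eta_0/\eps=O(1+X)$.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:repair}.}
Let $R:=f(S)$. We show that $\mathcal C$ contains a set of utility at least $(1-P_\tau)R-4\eta$. If $P_\tau>1$ or $R\le4\eta$, the empty set will do. Otherwise take $S'$ from Lemma~\ref{lem:lagrange} with $\lambda:=4/R$, and let $\Delta:=R-f(S')$. Then $\Delta\le1/\lambda+\eta\le R/2$, and so
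\[
g(S')\ge(1-P_\tau+\lambda\Delta-\lambda\eta)(R-\Delta)\ge(1-P_\tau)R-\Delta+2\Delta-4\eta\,.
\]
Since $\Delta\ge0$, the theorem follows.\qed

\subsection{Lower Bounds}

Notation introduced in each of the following three proofs is local to that proof.

\subsubsection{Proof of Lemma~\ref{lem:graphred}.}
We build a matrix, then a graph, and then the contract instance.

\textbf{The matrix.}
Let $B$ be the signed $E\times[N]$ incidence matrix of $G$, so $\|B\|^2\le2D$. Let $\mathcal X$ be a multiset in $\{\pm1\}^E$, closed under negation, whose uniformly random element $\xi$ has $\lceil\log_2N\rceil$-wise independent uniform coordinates. It can be constructed in time $N^{O(\log N)}$~\cite{ABI}. If $s\in\{\pm1\}^N$ defines a cut of size $\kappa$, then $\langle\xi,Bs\rangle$ is twice a sum of $\kappa$ such signs. Uniformly in $s$,
\begin{equation}\label{eq:clt}
\EE|\langle\xi,Bs\rangle|=2\sqrt{2\kappa/\pi}+o(\sqrt N)\,.
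\end{equation}
Indeed, for $\kappa\le\sqrt N$ this follows from the second moment. Along any sequence with $\kappa>\sqrt N$, every fixed moment of $\langle\xi,Bs\rangle/(2\sqrt\kappa)$ tends to the standard Gaussian moment. So this variable converges in distribution to a Gaussian. Its second moment is $1$, so its first absolute moment converges too.

Let $I_1$ consist of $2N$ copies of $\mathcal X$. Let $I_2$ consist of $|\mathcal X|$ copies of each of the $2N$ signed unit vectors of $\mathbb R^N$. Define a symmetric matrix $M$ on $I:=I_1\sqcup I_2$ by $M_{\xi u}:=\langle\xi,Bu\rangle/D\in[-1,1]$ for $\xi\in I_1$ and $u\in I_2$, with zero diagonal blocks. For $x$ supported on $I_2$, pairwise independence gives
\[
\|Mx\|^2=\frac{|I_1|}{D^2}\Big\|B\sum_{u\in I_2}x_uu\Big\|^2\le\frac{4|I_1||\mathcal X|}D\|x\|^2.
\]
Hence $\|M\|=O(|I|/\sqrt N)$. For $x\in[0,1]^I$ put $s:=|\mathcal X|^{-1}\sum_{u\in I_2}x_uu\in[-1,1]^N$. Then
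\[
\frac{x^TMx}{|I|^2}=\frac{2|\mathcal X|}{D|I|^2}\sum_{\xi\in I_1}x_\xi\langle\xi,Bs\rangle\le\frac{\EE|\langle\xi,Bs\rangle|}{8DN}\,.
\]
The right side is convex in $s$, so it is maximized at a sign vector $s$. To get equality, select the unit vectors that agree with $s$, and from each pair $\pm\xi$ select one with $\langle\xi,Bs\rangle\ge0$. By~\eqref{eq:clt},
\[
\mathcal E:=\max_{x\in[0,1]^I}\frac{x^TMx}{|I|^2}=\frac{\sqrt{2\,\mc(G)/\pi}}{4DN}+o(N^{-1/2})\,,
\]
and the maximum is attained by the indicator vector of a set $I^\circ$ with $|I^\circ|=|I|/2$.

\textbf{The graph.}
Let $q:=2D$, $\ell:=\lceil2\log_2N\rceil$ and $Y:=I\times\mathbb Z_q^\ell$. Join distinct vertices $(i,a)$ and $(j,b)$ if the residue of $\langle a,b\rangle$ in $\{0,\dots,q-1\}$ is less than the integer $q(1+M_{ij})/2$. Expand this condition in the characters of $\mathbb Z_q$. Let $J$ denote all-ones matrices and let $\omega$ be a primitive $q$th root of unity. Off the diagonal, the adjacency matrix equals
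\[
\tfrac12(J+M)\otimes J+\sum_{h=1}^{q-1}C_h\otimes\big(\omega^{h\langle a,b\rangle}\big)_{a,b}\,,
\]
where the entries of $C_h$ have modulus at most $1$. The last factor has norm $(q\gcd(h,q))^{\ell/2}\le q^\ell/N$. So the adjacency matrix is $J/2+\widetilde M$, where
\[
\|\widetilde M-\tfrac12M\otimes J\|=O(|Y|/N)\qquad\text{and}\qquad\|\widetilde M\|=O(|Y|/\sqrt N)\,.
\]

\textbf{The instance.}
Add a clique $Z$ on $n_0:=2|Y|$ vertices and join it completely to $Y$, so $n=3n_0/2$. Every agent has cost $c/\binom n2$, for a constant $c$ chosen below. For a set $S$ define
\[
z:=\frac{|S\cap Z|}{n_0},\quad y:=\frac{|S\cap Y|}{n_0},\quad b:=z+\frac y2,\quad\rho_v:=\frac{(\widetilde M\one_{S\cap Y})_v}{n_0},\quad\rho:=\sum_{v\in S\cap Y}\frac{\rho_v}{n_0}\,.
\]
Then $|\rho|=O(N^{-1/2})$ and $\rho\le\mathcal E/8+O(1/N)$. The set $S^\circ:=Z\cup(I^\circ\times\mathbb Z_q^\ell)$ has $(z,y)=(1,1/4)$ and $\rho=\mathcal E/8+O(1/N)$. On $[0,1]\times[0,1/2]$ define
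\[
R_0:=z^2+2zy+\frac{y^2}2,\qquad P_0:=\frac{cz}{z+y}+\frac{cy}b=c+\frac{cy^2}{(z+y)(2z+y)}\,,
\]
and let $\Gamma:=(1-P_0)R_0$, with $\Gamma(0,0):=0$. The function $\Gamma$ is continuous.

Put $h(y):=y^2/((1+y)(2+y))$ and $R(y):=R_0(1,y)$. Define the rational constant $c$ by $1/c=1+h+h'R/R'$ at $y=1/4$. Then $\Gamma(1,1/4)>0$ and $\partial_y\Gamma(1,1/4)=0$. On $[0,1/2]$ we have $h''=2(1+y)^{-3}-8(2+y)^{-3}>0$, and $\ln R$ is strictly concave. So $\Gamma(1,\cdot)$ is strictly log-concave on the interval where it is positive. Also $\Gamma$ is strictly increasing in $z$ wherever it is positive. Thus $(1,1/4)$ is the unique maximizer of $\Gamma$.

We have $\frac94f(S)=R_0+\rho+O(1/N)$. An agent in $S\cap Z$ has $(z+y)n_0-1$ neighbours in $S$, and an agent $v\in S\cap Y$ has $(b+\rho_v)n_0$. Since
\[
\frac1{b+\rho_v}=\frac1b-\frac{\rho_v}{b^2}+\frac{\rho_v^2}{b^2(b+\rho_v)}\,,
\]
we get $P(S)\ge P_0-c\rho/b^2$. For $S^\circ$ this is an equality up to $O(1/N)$, because there $b+\rho_v\ge1$ and $\sum_v\rho_v^2/n_0=O(1/N)$. Let $\Gamma_1:=1-P_0+cR_0/b^2$. For sets with $b$ bounded away from $0$ we conclude that
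\begin{equation}\label{eq:expansion}
\tfrac94\,g(S)\le\Gamma(z,y)+\Gamma_1(z,y)\,\rho+O(1/N)\,,
\end{equation}
with equality for $S^\circ$. In particular $\frac94OPT\ge\Gamma(1,1/4)-o(1)$. So an optimal set has $f$, and hence $b$, bounded away from $0$. By~\eqref{eq:expansion} and uniqueness of the maximizer, its pair $(z,y)$ tends to $(1,1/4)$. The function $\Gamma_1$ is continuous and positive at this point. Therefore
\[
\tfrac94\,OPT=\Gamma(1,1/4)+\Gamma_1(1,1/4)\,\mathcal E/8+o(N^{-1/2})\,,
\]
which proves the lemma.\qed

\subsubsection{Proof of Lemma~\ref{lem:treered}.}
We chain together the trees from the overview. Each tree has constant depth, which is what makes the instance $r$-bounded. Weights are normalized only at the end.

Let $k:=r-1$. At $t=1/(\beta_r-1)$ we have $kt=(1+t)^{\beta_r}$. So we can fix a rational $t>0$ with $kt>(1+t)^{\gamma'}$. Then we fix an integer $\ell$ such that $\lambda:=(kt)^\ell$ and $\nu:=3(1+t)^\ell$ satisfy $\lambda\ge\nu^{\gamma'}$. Let $J$ be the least integer with $\lambda^J\ge N$. For $0\le j\le J$ put
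\[
W_j:=\lambda^{j-J}\qquad\text{and}\qquad\Phi_j:=\zeta\nu^{j-J},
\]
where the constant $\zeta>0$ is chosen below. Then $W_0=\Theta(1/N)$ and $\Phi_0=\Omega(N^{-1/\gamma'})$. Let $w:=W_0/|E|$ and $\phi:=\Phi_0/|E|$.

\textbf{Agents and edges.}
The \emph{cut agents} are the vertices and the edges of $G$. The \emph{tree agents} are roots $h_0,\dots,h_J$ together with, for each $j<J$, a complete $k$-ary tree of depth $\ell$ rooted at $h_j$. We regard $h_J$ alone as tree $J$. The hypergraph has the following edges.
\begin{itemize}
\item Each $e=ii'\in E$ gives $\{e,i\}$, $\{e,i'\}$ and $\{e,h_0\}$, each of weight $w$.
\item For $j<J$, a node at depth $i<\ell$ of tree $j$ forms one edge with its $k$ children, of weight $t^iW_j$. Each leaf forms an edge with $h_{j+1}$, of weight $t^\ell W_j$.
\item The edge $\{h_J\}$ has weight $W_J=1$.
\end{itemize}
The total weight $F$ lies between $1$ and a rational constant $F_0$. Set $\zeta:=1/(6F_0)$.

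The \emph{predecessors} of $h_0$ are the agents $e\in E$, and those of $h_{j+1}$ are the leaves of tree $j$. The edges joining $h_j$ to its predecessors have total weight $W_j$. Put $\phi_e:=\phi$ for $e\in E$, and put $\phi_v:=3\Phi_j((1+t)/k)^i$ for a node $v$ at depth $i$ of tree $j$. The values $\phi_u$ of the predecessors $u$ of $h_j$ are equal and sum to $\Phi_j$.

\textbf{Costs and payments.}
Fix a set $S$ and let $x:=\one_S$. Agents outside $S$ are paid $0$.

The root $h_j$ has cost $4\Phi_jW_j$. If it lies in $S$ and a fraction $\xi$ of its predecessors do not, it is paid at least $4\Phi_j/(2-\xi)\ge(2+\xi)\Phi_j$. So in all cases it is paid at least $\phi_{h_j}x_{h_j}-\sum_u\phi_ux_u$, where $u$ ranges over its predecessors.

A node $v$ with parent $u$ has cost $(t\phi_u/k)\,d_V(v)$. If $v\in S$, it is paid at least $t\phi_u/k=\phi_v-\phi_u/k$. If in addition $u\notin S$, its degree is at most $d_V(v)\,t/(1+t)$, so it is paid at least $\phi_v$. So in all cases it is paid at least $\phi_vx_v-\phi_ux_u/k$.

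These bounds telescope. The tree agents together are paid at least
\begin{equation}\label{eq:treepay}
3\zeta\,x_{h_J}-\phi\,|E\cap S|\,.
\end{equation}

An agent $e\in E$ has cost $\phi w$, and an agent $i\in[N]$ has cost $\phi w\deg_G(i)^2/3$. If $i\in S$, it is paid at least $\phi\deg_G(i)/3$. So the cut agents together are paid at least
\begin{equation}\label{eq:cutpay}
\phi\sum_{ii'\in E\cap S}\Big(\frac1{1+x_i+x_{i'}}+\frac{x_i+x_{i'}}3\Big)\ge\phi\Big(|E\cap S|-\frac{\mc(G)}6\Big),
\end{equation}
because a summand equals $5/6$ if $x_i\ne x_{i'}$ and $1$ otherwise.

Let $P^*:=3\zeta-\phi\,\mc(G)/6\in[0,1/(2F)]$. If $h_J\in S$, then $P(S)\ge P^*$ by~\eqref{eq:treepay} and~\eqref{eq:cutpay}. If $h_J\notin S$, then $g(S)\le F-1<(1-P^*)F$. The set of all agents except one side of a maximum cut has payment exactly $P^*$ and reward at least $F-2W_0$. Therefore
\[
OPT=(1-3\zeta)F+\frac{F\Phi_0}{6|E|}\,\mc(G)+O(1/N)\,.
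\]

\textbf{Boundedness.}
Add $r-1$ agents of cost zero and use them to pad every edge to size $r$. This does not change $OPT$. Give mass $1$ to these agents, mass $1/N$ to the cut agents, and mass $W_j^{1/r}$ to the agents of tree $j$. The total mass is $O(1)$, since the trees have constant size and the $W_j$ are geometric. An edge containing a cut agent has weight $O(N^{-2})$, and the product of its masses is $\Omega(N^{-2})$. Any other edge has, for some $j$, weight $O(W_j)$ and product of masses at least $W_j$. Normalizing the masses, and scaling weights and costs by a constant, gives~\eqref{eq:bounded}.\qed

\begin{remark}\label{rem:uniform}
The same reduction works with uniform $\mu$ and edges of any fixed size $r'\ge2r$. Before padding, replace each tree agent $v$ of mass $M_v$ by a class of $n_v:=\lceil N\sqrt{M_v}\rceil+1$ agents, each of cost $2c_v/n_v^2$. Add a pool of $N$ agents of cost zero. Split the weight of each edge equally among all $r'$-sets that consist of its cut agents, two members of each of its classes, and pool agents. There are now $\Theta(N)$ agents, and all weights are $O(N^{-r'})$.

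A full class is paid as much as the agent it replaces would be. A class with $i\ge2$ selected members is paid $\frac i{i-1}\cdot\frac{n_v-1}{n_v}\ge1$ times as much, and a single member has degree zero. Completing a class does not lower any degree. So some optimal set takes each class fully or not at all, and $OPT$ is unchanged. Hence, under Hypothesis~\ref{hyp}, the exponent for uniform $\mu$ and edge size $r'$ is at least $\beta_{\lfloor r'/2\rfloor}$.
\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:general}.}
Fix an integer $1/\eps\ge8$. Given a family $\mathcal F$ of subsets of $U$ and an integer $\kappa$, it is $\mathcal{NP}$-hard to distinguish whether $U$ can be covered by $\kappa$ sets or cannot be covered by $\kappa/\eps$ sets~\cite{BGLR}. Let
\[
b:=\frac\eps{|\mathcal F|},\qquad a:=\frac{\eps b}{|U|},\qquad M:=\frac1{\eps^2a}\,.
\]
The agents are the sets in $\mathcal F$ with cost $\eps b/\kappa$, the elements of $U$ with cost $a$, and $M$ \emph{workers} with cost $\eps a/M$. Each set forms an edge of weight $b$ together with its elements. All elements and all workers together form one edge $e_0$ of weight $a$. Each worker alone forms an edge of weight $(1-2\eps)/M$. The total weight is at most $1$.

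Suppose there is a cover by $\kappa$ sets. Select the cover, all elements and all workers. Each of these three groups is paid at most $\eps$ in total. So $OPT\ge(1-3\eps)(1-2\eps)\ge1-5\eps$.

Suppose there is no cover by $\kappa/\eps$ sets. Let $g(S)>0$, so that $P(S)<1$. Each selected set is paid at least $\eps/\kappa$, so some element is not covered by the selected sets. If $e_0\subseteq S$, this element has degree $a$ and is paid $1$, which is impossible. So $e_0\not\subseteq S$, and each selected worker is paid at least $\eps a$. Hence fewer than $1/(\eps a)=\eps M$ workers are selected, and $g(S)\le f(S)\le2\eps$. Rescaling $\eps$ proves the theorem.\qed

\end{document}
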